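\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\spa}{Span}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{STr}
\DeclareMathOperator{\zhu}{Zhu}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\ga}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
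\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\vac}{\left|0\right>}

\title{A Short Proof of Modular Invariance for Twisted Modules
over a Vertex Operator Superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Van Ekeren extended Zhu's modular invariance theorem to the
supertraces and odd traces on twisted modules over a vertex operator
superalgebra with rational conformal weights. We give a short proof of his
theorem in its full generality. Nakayama's lemma, applied at the cusp, shows
that there are no more conformal blocks than there are trace functions. The
proof needs no Frobenius expansions, logarithmic terms, exhaustion argument,
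rings of modular forms or factorization theorem. Supertraces and odd traces
are handled by a single computation.
\end{abstract}

\section{Introduction}

Zhu \cite{Zhu} proved that the trace functions on the irreducible modules over
a rational $C_2$-cofinite vertex operator algebra (VOA) span an
$SL_2(\Z)$-invariant space. Dong, Li and Mason \cite{DLM} extended this to
twisted modules, and Dong and Zhao \cite{DZ} to vertex operator superalgebras
(VOSAs). Van Ekeren \cite{VE} then allowed arbitrary rational conformal
weights, unrelated to parity, and found that odd traces must be included. Our
aim is to give a simpler proof of his theorem, which we first recall.
Definitions are collected in Section \ref{definitions}.

Let $V$ be a VOSA of central charge $\cc$, let $g$ and $h$ be commuting
automorphisms of finite order, and let $M$ be an irreducible positive energy
$g$-twisted module, with parity involution $\sigma$. One calls $M$
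\emph{$h$-invariant} if it carries an invertible operator $\ga$, even or odd,
such that
\begin{align} \label{gamma}
\ga^{-1} u_n \ga = h(u)_n \quad \text{for all $u \in V$ and all $n$}.
\end{align}
The twisted Zhu algebra acts on the lowest piece $M_0$ through a simple
superalgebra. This is either $\en(M_0)$ ({\sf Type I}), or
$Q_n = \en(\C^n)[\xi]/(\xi^2-1)$ with $\xi$ odd ({\sf Type II}). In
{\sf Type II} the central element $\xi$ extends to an odd involution of $M$
commuting with all modes. In this case $h(\xi) = \pm\xi$, and replacing $\ga$
by $\ga\xi$ if necessary we arrange that
\begin{align} \label{parity}
h(\xi) = (-1)^{p(\ga)} \xi.
\end{align}
For $\tau$ in the upper half plane $\HH$ put $q^x = e^{2\pi i x \tau}$. The
\emph{supertrace function} of $M$ is the series
\begin{align} \label{SM}
S_M(u, \tau) = \begin{cases}
\str_M \big( u_0 \ga \sigma^{p(\ga)} q^{L_0 - \cc/24} \big)
& \text{in {\sf Type I}}, \\
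\tr_M \big( u_0 \ga \sigma^{p(\ga)} \xi q^{L_0 - \cc/24} \big)
& \text{in {\sf Type II}}.
\end{cases}
\end{align}
For $A = \left(\begin{smallmatrix} \ma & \mb \\ \mc & \md
\end{smallmatrix}\right) \in SL_2(\Z)$ write
$A\tau = (\ma\tau+\mb)/(\mc\tau+\md)$ and
$(g, h) \cdot A = (g^\ma h^\mc, g^\mb h^\md)$. Powers of $\mc\tau+\md$ are
principal values. Let $V = \bigoplus_k V_{[k]}$ be Zhu's second grading.

\begin{thm}[{\cite[Theorem 1.3]{VE}}] \label{main}
Let $V$ be a $C_2$-cofinite VOSA whose conformal weights are rational and
bounded below. Let $G$ be a finite group of automorphisms such that $V$ is
$g$-rational for every $g \in G$. Then the following hold for all commuting
$g, h \in G$.
\begin{enumerate}[(a)]
\item For every $h$-invariant irreducible positive energy $g$-twisted module
$M$ and every $u \in V$, the series $S_M(u, \tau)$ converges to a holomorphic
function on $\HH$. For fixed $u$ these functions span a finite dimensional
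space $\CC(g, h; u)$.

\item If $k \in \Q$, $u \in V_{[k]}$ and $A \in SL_2(\Z)$, then
$f(\tau) \mapsto (\mc\tau+\md)^{-k} f(A\tau)$ maps $\CC(g, h; u)$ to
$\CC((g, h) \cdot A; u)$.
\end{enumerate}
\end{thm}

Following Zhu, one defines a space of conformal blocks whose modular
invariance is easy to see. The difficulty is to show that the trace functions
span it. There are two established ways to do this.

The first is that of \cite{Zhu}, \cite{DLM}, \cite{DZ} and \cite{VE}. One uses
the Noetherian property of a ring of modular forms to obtain inhomogeneous
differential equations of higher order, and expands an arbitrary block in
powers of $q$ and $\log q$. One then subtracts trace functions from it one
leading term at a time, and finally excludes the logarithms. The recent work
\cite{AEL} on quasi-lisse vertex algebras also proceeds by series expansion
and exhaustion.

The second is that of Gao and Liu \cite{GL}. They prove convergence with a
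first order system, observe that the trace functions are independent near the
cusp, and compare their number with the rank of the bundle of conformal
blocks. The rank is supplied by the factorization and local freeness theorems
for stable curves (see \cite{DGT}). Their theorem includes intertwining
operators, but it concerns untwisted modules over VOAs of CFT type and does
not contain Theorem \ref{main}.

Our proof is also a count, and \cite{GL} is the work closest to it in outline.
The point is that one needs only an \emph{upper} bound for the rank, and only
\emph{near the cusp}. We form the coinvariants over the ring of holomorphic
functions of $t = q^{1/|G|}$ on the unit disc. This module is finitely
generated, and its fibre at $t = 0$ has dimension at most $m$, the number of
supertrace functions. By Nakayama's lemma a block is determined, for large
$\im\tau$, by its values on $m$ vectors. Hence it is a combination of
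supertrace functions with holomorphic coefficients, and the first order
equation in the definition of a block makes the coefficients constant. No
expansion of an unknown block is ever made.

Three smaller changes shorten the rest of the argument. We write both lines of
(\ref{SM}) as the ordinary trace against one operator $\theta$. We replace the
case analysis of twisted supersymmetric functions in \cite[Section 7]{VE} by a
uniqueness argument. And we obtain the only transformation law that is needed
from Liouville's theorem, without twisted Eisenstein series. Apart from
textbook facts, we quote only Zhu's second VOSA structure, the Zhu algebra
correspondence, and the Wedderburn theory of superalgebras. All three already
enter the statement of Theorem \ref{main}.

Several ingredients are borrowed, although we prove them here. The definition
of a block, the finite generation lemma and the recursion formula go back to
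\cite{Zhu} and \cite{DLM}. The function $P$ is the twisted Weierstrass
function of \cite{DLM} and \cite{MTZ}. The relation between coinvariants at
$q = 0$ and symmetric functions on the Zhu algebra is due to Zhu (see also
\cite{EH}). Bounding a rank by a nodal fibre is familiar from \cite{TUY}.
Finally, for untwisted modules over VOAs of CFT type, modular invariance under
weaker hypotheses is a recent theorem of Liu, stated in
\cite[Section 2.3]{GK}. We have not compared our argument with its proof, and
we claim no priority in that case.

Sections \ref{definitions} and \ref{elliptic} contain preliminaries. In
Section \ref{blocks} we define conformal blocks and transform them, and in
Section \ref{ode} we show that formal blocks converge. In Section \ref{traces}
we check that the $S_M$ are blocks. Section \ref{symm} bounds the fibre at the
cusp, and Section \ref{span} completes the proof. Section \ref{example} gives
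an example. The appendix proves a standard finiteness statement which
\cite{VE} takes from the literature.

\section{Basic definitions} \label{definitions}

We write $p(u)$ for parity and put $p(u, v) = (-1)^{p(u)p(v)}$. Submodules and
ideals are $\Z/2\Z$-graded. An \emph{equivalence} of modules is a linear
bijection, even or odd, which commutes with the action.

A \emph{VOSA} is a vertex superalgebra $V$ \cite{Kac}, with vacuum $\vac$ and
fields $Y(u, z) = \sum_n u_{(n)} z^{-n-1}$, together with a Virasoro vector
$\om$. We require $L_0$ to be diagonalizable, with finite dimensional
eigenspaces $V_\D$ and with rational eigenvalues bounded below. The eigenvalue
of $u$ is its conformal weight $\D_u$. Automorphisms are even and fix $\om$.
Put $C_n = \spa\{u_{(-n)}v \mid u, v \in V\}$. Then $V$ is
\emph{$C_2$-cofinite} if $\dim V/C_2 < \infty$.

From now on $V$, $G$, $g$ and $h$ are as in Theorem \ref{main}. In formulas,
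$u$ and $v$ denote common eigenvectors of $g$ and $h$ of definite parity. The
numbers $\mu, \la, \eps, \delta$ always refer to $u$, and are defined by
\[
g(u) = \mu u, \quad h(u) = \la u, \quad
\mu = e^{2\pi i \eps} \text{ with } 0 < \eps \leq 1, \quad
\delta = \begin{cases} 1 & \text{if $\mu = \la = 1$}, \\
0 & \text{otherwise}. \end{cases}
\]

Put $Y[u, z] = Y(e^{zL_0}u, e^z-1)$ and
$\tilde\om = \om - \frac{\cc}{24}\vac$. For a Laurent series $f(z)$ let
\[
u_{\{f\}}v = \res_z f(z) Y[u, z]v \, dz.
\]
The pair $(Y[\cdot, z], \tilde\om)$ is Zhu's second VOSA structure
\cite[Section 4.2]{Zhu}. Its energy operator is
$L_{[0]} = \tilde\om_{\{z\}}$, with eigenspaces $V_{[k]}$. (We have rescaled
the variable of \cite{VE} by $2\pi i$, which does not change $L_{[0]}$.) Thus
$\tilde\om \in V_{[2]}$, and
\begin{align} \label{weights}
u_{\{z^n\}}v \in V_{[k+l-n-1]} \quad
\text{for $u \in V_{[k]}$ and $v \in V_{[l]}$}.
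\end{align}
Two further properties follow directly from the definition. With
$D = L_{-1}+L_0$ we have $Y[Du, z] = \partial_z Y[u, z]$, and so
\begin{align} \label{parts}
u_{\{f'\}}v = -(Du)_{\{f\}}v.
\end{align}
If $u$ has a conformal weight and $f$ has leading term $z^{-n}$, then
\begin{align} \label{leading}
u_{\{f\}}v = u_{(-n)}v + \sum_{i > -n} c_i \, u_{(i)}v,
\end{align}
where each $c_i$ is a finite linear combination of coefficients of $f$.

\begin{defn}
A \emph{$g$-twisted $V$-module} is a superspace $M$ with operators $u_n$ of
parity $p(u)$, linear in $u$ and zero unless $n \in \eps + \Z$. They must
satisfy $u_n x = 0$ for $x \in M$ and $n \gg 0$, the vacuum axiom
$\vac_n = \delta_{n, 0}$, and the Borcherds identity
\begin{align} \label{borcherds}
\big(u_{\{e^{mz}(e^z-1)^n\}}v\big)_{m+k}
= \sum_{i \geq 0} (-1)^i \binom{n}{i}
\big[ u_{m+n-i} v_{k-n+i} - (-1)^n p(u, v) v_{k-i} u_{m+i} \big]
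\end{align}
for $n \in \Z$, $m \in \eps+\Z$ and all $k$. The module is \emph{graded} if
$M = \bigoplus_{r \geq 0} M_r$ with $u_n M_r \subseteq M_{r-n}$, and it is of
\emph{positive energy} if moreover all $M_r$ are finite dimensional. We call
$V$ \emph{$g$-rational} if every positive energy $g$-twisted module is a
direct sum of irreducible ones, and there are finitely many of the latter.
\end{defn}

This is the convention of \cite{VE}, since the substitution $w = e^z-1$ turns
the vector on the left of (\ref{borcherds}) into
$\sum_{i \geq 0} \binom{m+\D_u-1}{i} u_{(n+i)}v$. The case $n = 0$ is the
commutator formula. As usual $[L_0, u_n] = (Du)_n = -nu_n$.

We grade an irreducible module so that $M_0 \neq 0$. Its degrees then lie in
$\frac{1}{|G|}\Z$. If it has positive energy then, by Schur's lemma,
$L_0 - \cc/24$ acts on $M_r$ as $e_M + r$ for some constant $e_M$.

Let $\kappa_\eps(z) = e^{\eps z}/(e^z-1)$. The \emph{$g$-twisted Zhu algebra}
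is $Z = \zhu_g(V) = V/J$, where $J$ is spanned by the vectors
\begin{align} \label{J}
u_{\{\kappa_\eps\}}v \quad (\mu \neq 1), \qquad
u_{\{\kappa_1'\}}v \quad (\mu = 1).
\end{align}
The relations with poles of higher order, which are often included in the
definition, follow from these by (\ref{parts}). Taking $v = \vac$ shows that
$u \in J$ if $\mu \neq 1$. So $Z$ is a quotient of the fixed subspace $V^g$.
The automorphism $h$ descends to $Z$.

\begin{thm}[{\cite[Section 2]{DK}}] \label{zhu} {\ }
\begin{enumerate}[(a)]
\item The product $u * v = u_{\{\kappa_1\}}v$ on $V^g$ makes $Z$ a unital
associative superalgebra, in which $u * v - p(u, v) v * u = u_{\{1\}}v$.

\item For any graded $g$-twisted module $M$, the map $u \mapsto u_0$ makes
$M_0$ a $Z$-module. For any $Z$-module $N$ there is a graded $g$-twisted
module $L(N)$ generated by $L(N)_0 = N$. These constructions give inverse
bijections between the isomorphism classes of irreducible modules.
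\end{enumerate}
\end{thm}

The next statement is standard (compare \cite[Theorem 8.1]{DLMtw}). That
reference treats VOAs, so we give a proof for our setting in the appendix.

\begin{prop} \label{semisimple}
The superalgebra $Z$ is finite dimensional and semisimple, and $L(N)$ has
positive energy whenever $N$ is finite dimensional.
\end{prop}

By the Wedderburn theory of superalgebras \cite{Wall}, \cite[Chapter 12]{Kl},
it follows that $Z = \bigoplus_M Z_M$, with one simple ideal for each
equivalence class of irreducible positive energy modules $M$. The ideal $Z_M$
acts faithfully on $M_0$, and the other ideals act by zero. In {\sf Type I} we
have $Z_M = \en(M_0)$. In {\sf Type II} we have $Z_M = Q_n$ and
$M_0 = \C^n \oplus \xi\C^n$, so $Z_M$ consists of all operators on $M_0$ which
commute with $\xi$.

Reversing the parity of a module gives a module. So by Theorem \ref{zhu}(b)
and Schur's lemma, every equivalence between lowest pieces of irreducible
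modules extends uniquely to the modules themselves. This defines $\xi$ on
$M$.\footnote{A display in \cite[Section 8]{VE} has $\xi$ anticommuting with
odd modes. This is a misprint, since $\xi$ is central in $Q_n$. The example in
\cite[Section 10]{VE} uses the commuting lift, as we do.} Comparing $M$ with
the module whose modes are $h(u)_n$, we also see that $M$ is $h$-invariant if
and only if $h(Z_M) = Z_M$.

\section{An elliptic function} \label{elliptic}

Let $t = q^{1/|G|}$, and let $R \subseteq \C[[t]]$ be the ring of holomorphic
functions on the disc $|t| < 1$. Define
\begin{align} \label{P}
P(z) = P^{\mu, \la}(z, \tau) = \kappa_\eps(z)
- \sum_{n > 0} \frac{\la q^n}{1 - \la q^n} e^{nz}
- \sideset{}{'}\sum_{n \leq 0} \frac{1}{1 - \la q^n} e^{nz}.
\end{align}
Here $n$ runs over $\eps + \Z$, and the prime means that $n = 0$ is omitted if
$\delta = 1$. The coefficient of $e^{nz}$ lies in $R$ and is $O(q^{|n|})$.
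Hence the sums converge $t$-adically, and also locally uniformly in $(z, t)$
on the region $|q| < e^{-|\re z|}$. In particular $P \in z^{-1} + R[[z]]$.

\begin{lemma} \label{Ptrans}
Let $A \in SL_2(\Z)$ and $j = \mc\tau+\md$. There is a number $\beta$,
independent of $z$, such that
\[
j^{-1} P^{\mu, \la}(z/j, A\tau) = P^{(\mu, \la) \cdot A}(z, \tau)
+ \delta \Big( \frac{\mc z}{2\pi i j} + \beta \Big).
\]
\end{lemma}

\begin{proof}
Put $s = 2\pi \im\tau$. Expanding $\kappa_\eps$ as a geometric series gives
\[
P(z) = -\sideset{}{'}\sum_n \frac{e^{nz}}{1 - \la q^n}
\quad (-s < \re z < 0), \qquad
P(z) = \delta - \sideset{}{'}\sum_n \frac{\la q^n e^{nz}}{1 - \la q^n}
\quad (0 < \re z < s).
\]
So $P(z) = \delta + \la P(z + 2\pi i\tau)$ on the second strip. Also
$P(z + 2\pi i) = \mu P(z)$. Therefore $P$ extends meromorphically to $\C$,
with poles only on the lattice $2\pi i(\Z\tau + \Z)$, and
\begin{align} \label{periods}
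P(z + 2\pi i(m\tau+n)) = \mu^n \la^{-m} P(z) - m\delta
\quad \text{for $m, n \in \Z$}.
\end{align}
Let $F(z) = j^{-1} P^{\mu, \la}(z/j, A\tau) - \delta \mc z/(2\pi i j)$. Its
poles lie on the same lattice. Since $1/j = \ma - \mc A\tau$ and
$\tau/j = \md A\tau - \mb$, equation (\ref{periods}) at $A\tau$ gives
\[
F(z + 2\pi i) = \mu^\ma \la^\mc F(z), \qquad
F(z + 2\pi i\tau) = (\mu^\mb \la^\md)^{-1} F(z) - \delta.
\]
The function $P^{(\mu, \la) \cdot A}(z, \tau)$ obeys the same two equations,
and has the same polar part $z^{-1}$ at $0$. The difference is thus entire,
with doubly periodic modulus. By Liouville's theorem it is a constant, and the
constant vanishes unless both multipliers equal $1$, that is, unless
$\delta = 1$.
\end{proof}

\section{Conformal blocks} \label{blocks}

Let $E^{\mu, \la}(\tau)$ be the span of $P'$ and $P$ if $\delta = 0$, and the
span of $P'$ and $1$ if $\delta = 1$. Here $P' = \partial_z P$.

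\begin{defn}
The space $\CC(g, h)$ of \emph{conformal blocks} consists of the functions
$S : V \times \HH \to \C$, linear on $V$ and holomorphic on $\HH$, such that
for all $u$, $v$ and $\tau$,
\begin{description}
\item[CB1] $S(u_{\{f\}}v, \tau) = 0$ for all $f \in E^{\mu, \la}(\tau)$,
\item[CB2] $S(\tilde\om_{\{P\}}v, \tau) = q\frac{d}{dq} S(v, \tau)$, where
$P = P^{1, 1}(z, \tau)$ and $q\frac{d}{dq} = \frac{1}{2\pi i}\partial_\tau$.
\end{description}
\end{defn}

\begin{thm} \label{invariance}
Let $S \in \CC(g, h)$ and $A \in SL_2(\Z)$. Define $S \cdot A$ by
$[S \cdot A](u, \tau) = (\mc\tau+\md)^{-k} S(u, A\tau)$ for $u \in V_{[k]}$.
Then $S \cdot A \in \CC((g, h) \cdot A)$.
\end{thm}

\begin{proof}
Put $j = \mc\tau+\md$, and take $u \in V_{[k]}$ and $v \in V_{[l]}$. By
(\ref{weights}), every Laurent series $f$ satisfies
\begin{align} \label{scaling}
[S \cdot A](u_{\{f(z/j)\}}v, \tau) = j^{1-k-l} S(u_{\{f\}}v, A\tau).
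\end{align}
By Lemma \ref{Ptrans}, the substitution $f(z) \mapsto f(z/j)$ maps
$E^{\mu, \la}(A\tau)$ onto $E^{(\mu, \la) \cdot A}(\tau)$. The eigenvalues of
the pair $(g, h) \cdot A$ on $u$ are $(\mu, \la) \cdot A$, so {\bf CB1}
follows.

Now take $u = \tilde\om$ and $f = j^{-1} P^{1, 1}(z, A\tau)$ in
(\ref{scaling}), and apply Lemma \ref{Ptrans} again. The constant $\beta$
contributes nothing by {\bf CB1}, and $\tilde\om_{\{z\}}v = lv$. Hence
\[
2\pi i \, [S \cdot A](\tilde\om_{\{P\}}v, \tau)
= j^{-l-2} (\partial_\tau S)(v, A\tau) - \mc \, l \, j^{-l-1} S(v, A\tau).
\]
The right side is the derivative of $j^{-l} S(v, A\tau)$. This is {\bf CB2}.
\end{proof}

\section{Coinvariants and a differential equation} \label{ode}

Let $\X$ be the quotient of $R \otimes V$ by the $R$-submodule generated by
the elements
\begin{align} \label{relations}
u_{\{P'\}}v, \qquad u_{\{P\}}v \quad (\delta = 0), \qquad
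u_{\{1\}}v \quad (\delta = 1).
\end{align}
Axiom {\bf CB1} says that the $R$-linear extension of $S$ factors through
$\X$.

\begin{lemma} \label{fingen}
The $R$-module $\X$ is generated by finitely many vectors of $V$.
\end{lemma}

\begin{proof}
Let $W$ be a complement to $C_2$ in $V$, graded by conformal weight. It is
finite dimensional. The space $V_\D$ is spanned by vectors of $W$ and vectors
$u_{(-2)}v$ with $\D_u + \D_v + 1 = \D$. Apply (\ref{leading}) to $f = -P'$.
It shows that in $\X$ the vector $u_{(-2)}v$ is an $R$-linear combination of
vectors of weight at most $\D - 1$. The weights are bounded below, so
induction on $\lfloor \D \rfloor$ shows that $W$ generates $\X$.
\end{proof}

\begin{prop} \label{converge}
Let $e \in \C$, and let $S : V \to q^e \C[[t]]$ be a linear map whose
$R$-linear extension annihilates (\ref{relations}) and satisfies {\bf CB2} as
an identity of formal series. Then every $S(v)$ converges on $\HH$, and
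$S \in \CC(g, h)$.
\end{prop}

\begin{proof}
Let $w_1, \ldots, w_s \in V$ generate $\X$, and let $y = \sum_n y_n t^n$ be
the column vector with entries $q^{-e} S(w_i)$. In $\X$ each
$\tilde\om_{\{P\}}w_i$ is an $R$-linear combination of the generators. So
{\bf CB2} gives $t \, dy/dt = By$ for some matrix $B = \sum_n B_n t^n$ over
$R$. Equivalently $n y_n = \sum_{i \leq n} B_{n-i} y_i$.

Fix $0 < \rho < 1$, and put $a_n = \|y_n\| \rho^n$ and
$b = \sum_n \|B_n\| \rho^n < \infty$. Then $n a_n \leq b \max_{i \leq n} a_i$.
For $n > b$ this forces $a_n \leq \max_{i < n} a_i$, so the sequence $a_n$ is
bounded. As $\rho$ was arbitrary, the entries of $y$ lie in $R$. Hence
$S(V) \subseteq q^e R$, and the formal identities hold as identities of
functions.
\end{proof}

\section{Supertrace functions} \label{traces}

Let $M$ be an $h$-invariant irreducible positive energy $g$-twisted module,
with $\ga$ as in (\ref{gamma}) and (\ref{parity}). Put
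\[
\theta = \ga \sigma^{p(\ga)+1} \quad \text{in {\sf Type I}}, \qquad
\theta = \ga \sigma^{p(\ga)} \xi \quad \text{in {\sf Type II}}.
\]
This operator commutes with $L_0$, so it preserves each $M_r$. For any
operator $x$ which preserves each $M_r$, define the formal series
\[
T(x) = \sum_r \tr_{M_r}(x\theta) \, q^{e_M + r} \in q^{e_M} \C[[t]].
\]
In both types $S_M(u) = T(u_0)$. The distinction between the types plays no
role after the next lemma.

\begin{lemma} \label{theta} {\ }
\begin{enumerate}[(a)]
\item The restriction of $\theta$ to $M_0$ is an invertible element of $Z_M$.
\item For all $u$, $v$ and $n$ we have
$p(u, v) T(v_{-n} u_n) = \la q^n T(u_n v_{-n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear in {\sf Type I}. In {\sf Type II} we have
$\ga^{-1} \xi \ga = h(\xi) = (-1)^{p(\ga)} \xi$ and $\sigma\xi = -\xi\sigma$
on $M_0$. So $\theta$ commutes with $\xi$ there, and lies in $Z_M$.

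In both types the exponent of $\sigma$ in $\theta$ is $p(\theta) + 1$ modulo
$2$. Hence $u_n \theta = \pm \la \theta u_n$, where the sign is
$(-1)^{p(u)(p(\theta)+1)}$. Cyclicity of the ordinary trace gives
\[
\tr_{M_r}(v_{-n} u_n \theta) = \pm \la \tr_{M_{r-n}}(u_n v_{-n} \theta).
\]
An odd operator has trace zero, so both sides vanish unless
$p(\theta) = p(u) + p(v)$. In that case the sign equals $p(u, v)$. Summing
over $r$ gives (b).
\end{proof}

\begin{thm} \label{isblock}
The series $S_M$ converges on $\HH$ and lies in $\CC(g, h)$.
\end{thm}

\begin{proof}
Let $n$ run over $\eps + \Z$. The Borcherds identity (\ref{borcherds}), with
exponents $0$ and $-1$ on $e^z - 1$, gives
\begin{align*}
(u_{\{e^{nz}\}}v)_0 &= u_n v_{-n} - p(u, v) v_{-n} u_n, \\
(u_{\{\kappa_\eps\}}v)_0 &= \sum_{n \leq 0} u_n v_{-n}
+ p(u, v) \sum_{n > 0} v_{-n} u_n.
\end{align*}
Apply $T$, and put $x_n = T(u_n v_{-n})$. By Lemma \ref{theta}(b),
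\begin{align} \label{two}
S_M(u_{\{e^{nz}\}}v) = (1 - \la q^n) x_n, \qquad
S_M(u_{\{\kappa_\eps\}}v) = \sum_{n \leq 0} x_n + \sum_{n > 0} \la q^n x_n.
\end{align}
These sums converge $t$-adically, since only terms with $|n| \leq r$ act on
$M_r$. Only finitely many Laurent coefficients of $P$ enter $u_{\{P\}}v$, so
we may insert (\ref{two}) into (\ref{P}) term by term. Everything cancels
except the omitted term:
\begin{align} \label{recursion}
S_M(u_{\{P\}}v) = \delta \, T(u_0 v_0).
\end{align}
If $\delta = 0$ this says that $S_M(u_{\{P\}}v) = 0$. If $\delta = 1$ then
$S_M(u_{\{1\}}v) = 0$, by (\ref{two}) with $n = 0$. Replacing $u$ by $Du$ in
(\ref{recursion}), and using (\ref{parts}) and $(Du)_0 = 0$, we get
$S_M(u_{\{P'\}}v) = 0$. Finally $\tilde\om_0 = L_0 - \cc/24$, so
(\ref{recursion}) with $u = \tilde\om$ is {\bf CB2}. Now apply Proposition
\ref{converge}.
\end{proof}

\section{$h$-supersymmetric functions} \label{symm}

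A linear function $f$ on $Z$ is \emph{$h$-supersymmetric} if
\begin{align} \label{hsym}
f(h(a) b) = p(a, b) f(ba)
\end{align}
for all $a, b \in Z$ of definite parity.

\begin{lemma} \label{fibre}
Every linear function on $\X/t\X$, regarded as a function on $V$, descends to
an $h$-supersymmetric function on $Z$.
\end{lemma}

\begin{proof}
Such a function $f$ annihilates the values of the elements (\ref{relations})
at $t = 0$. At $t = 0$ we have $P = \kappa_1 - (1-\la)^{-1}$ if
$\mu = 1 \neq \la$, and $P = \kappa_\eps$ otherwise. So $f$ annihilates the
vectors (\ref{J}), and descends to $Z$. For $u, v \in V^g$ the last two
relations in (\ref{relations}) give
\[
f(u_{\{1\}}v) = (1-\la) f(u * v),
\]
whether or not $\la = 1$. By Theorem \ref{zhu}(a) this says that
$\la f(u * v) = p(u, v) f(v * u)$.
\end{proof}

For $h$-invariant $M$, the coefficient of $q^{e_M}$ in $S_M$ is the function
$f_M(a) = \tr_{M_0}(a\theta)$ on $Z$. It is $h$-supersymmetric by Lemma
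\ref{theta}(b) with $n = 0$.

\begin{lemma} \label{basis}
The functions $f_M$, one for each equivalence class of $h$-invariant
irreducible modules, form a basis of the space of $h$-supersymmetric functions
on $Z$.
\end{lemma}

\begin{proof}
As an ordinary algebra $Z_M$ is a sum of one or two matrix algebras, acting
faithfully on $M_0$. So the form $\tr_{M_0}(ab)$ is nondegenerate on $Z_M$,
and by Lemma \ref{theta}(a) so is the form $f_M(ab)$. In particular $f_M$ is
nonzero on $Z_M$. It vanishes on the other simple ideals, so the $f_M$ are
independent.

Let $f$ be $h$-supersymmetric. Its even and odd parts also satisfy
(\ref{hsym}), so we may assume that $f$ has a parity. Suppose a simple ideal,
with unit $e$, is not preserved by $h$. Then $f(b) = f(be) = f(h(e)b) = 0$ for
all $b$ in that ideal.

The remaining ideals are the $Z_M$ with $M$ $h$-invariant. On such an ideal
$f(b) = f_M(by)$ for a unique $y \in Z_M$, and $y$ has a parity because $f$
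and $f_M$ do. Applying (\ref{hsym}) to $f$ and to $f_M$ we find, for
$a, b \in Z_M$,
\[
p(a, b) f_M(bay) = f_M(h(a)by) = p(a, b) p(a, y) f_M(bya).
\]
Thus $ay = p(a, y) ya$ for all $a \in Z_M$. An element with this property is
zero or invertible, since $Z_M y$ is an ideal. If $y$ is odd, taking $a = y$
gives $y^2 = 0$, and so $y = 0$. If $y$ is even and $c$ is one of its
eigenvalues, then $y - c$ has the same property and is not invertible, and so
$y = c$. In either case $f$ is a multiple of $f_M$ on $Z_M$.
\end{proof}

\section{Spanning the conformal blocks by supertrace functions} \label{span}

Let $M^1, \ldots, M^m$ represent the equivalence classes of $h$-invariant
irreducible positive energy $g$-twisted modules (we allow $m = 0$). Write
$S_i$, $f_i$ and $e_i$ for $S_{M^i}$, $f_{M^i}$ and $e_{M^i}$.

\begin{thm} \label{spanning}
The functions $S_1, \ldots, S_m$ form a basis of $\CC(g, h)$.
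\end{thm}

\begin{proof}
By Lemma \ref{basis} there are $v_1, \ldots, v_m \in V$ with
$f_i(v_k) = \delta_{i, k}$. By Lemmas \ref{fibre} and \ref{basis}, a linear
function on $\X/t\X$ which vanishes on all the $v_k$ is zero. So the $v_k$
span $\X/t\X$. In other words the module $K = \X / \sum_k R v_k$ satisfies
$K = tK$. It is finitely generated by Lemma \ref{fingen}. Nakayama's lemma
\cite[Corollary 2.5]{AM} therefore provides $d \in 1 + tR$ with $dK = 0$.

We have $S_i(v_k, \tau) = q^{e_i}(\delta_{i, k} + O(t))$. Hence there is a
half plane $U = \{\im\tau > C\}$ on which $d$ does not vanish and the matrix
$(S_i(v_k, \tau))$ is invertible. In particular the $S_i$ are independent.

Let $S \in \CC(g, h)$. There are unique holomorphic functions $c_i$ on $U$
such that $S - \sum_i c_i S_i$ vanishes on $v_1, \ldots, v_m$. By {\bf CB1}
this difference defines an $R$-linear map from $K$ to the functions on $U$.
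Since $dK = 0$, that map is zero. Thus
\begin{align} \label{expansion}
S(v, \tau) = \sum_i c_i(\tau) S_i(v, \tau)
\quad \text{for all $v \in V$ and $\tau \in U$}.
\end{align}
Apply (\ref{expansion}) to $\tilde\om_{\{P\}}v_k$. By {\bf CB2} we get
$\partial_\tau S(v_k, \tau) = \sum_i c_i(\tau) \partial_\tau S_i(v_k, \tau)$.
Comparison with the derivative of (\ref{expansion}) gives
$\sum_i c_i'(\tau) S_i(v_k, \tau) = 0$ for all $k$. So the $c_i$ are constant.
By the identity theorem (\ref{expansion}) holds on all of $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Convergence is part of Theorem \ref{isblock}. By Theorem \ref{spanning} we
have $\CC(g, h; u) = \{S(u, \cdot) \mid S \in \CC(g, h)\}$, and this space is
finite dimensional. The same description holds for the commuting pair
$(g, h) \cdot A$ in $G$. Part (b) now follows from Theorem \ref{invariance}.
\end{proof}

\begin{rmrk}
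Rationality and $C_2$-cofiniteness entered only through Proposition
\ref{semisimple} and Lemma \ref{fingen}. This gives the two variants noted in
\cite{VE}. First, $g$-rationality may be replaced by semisimplicity of
$\zhu_g(V)$, since the appendix uses it for nothing else. Second, Lemma
\ref{fingen} holds whenever the vectors $u_{(-2)}v$ with $\delta = 1$ and
$u_{(-1)}v$ with $\delta = 0$ span a subspace of finite codimension: apply
(\ref{leading}) to $P$ as well as to $-P'$. This condition may therefore
replace $C_2$-cofiniteness, provided the conclusion of Proposition
\ref{semisimple} holds.
\end{rmrk}

\section{Example: the neutral free fermion} \label{example}

Let $V$ be generated by one odd primary vector $\vp$ of weight $1/2$, with
$\vp_m \vp_n + \vp_n \vp_m = \delta_{m, -n}$, and take $g = h = 1$. Here
$Z = Q_1$ and $\xi = \sqrt{2}\,\vp$ \cite[Section 10]{VE}. So there is one
irreducible module $M$, it is of {\sf Type II}, and $\theta = \xi$. From
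(\ref{P}),
\[
P = z^{-1} + \tfrac{1}{2} + \tfrac{1}{12} E_2 z + O(z^3), \quad
\text{where} \quad E_2 = 1 - 24 \sum_{n \geq 1} \frac{n q^n}{1 - q^n}.
\]
We have $\tilde\om_{\{1\}} = D$ and
$\tilde\om_{\{z^{-1}\}}\vp = \frac{3}{4} D^2 \vp$, and $S_M$ vanishes on $DV$
by {\bf CB1}. So {\bf CB2} reads
$q\frac{d}{dq} S_M(\vp) = \frac{1}{24} E_2 S_M(\vp)$. The leading coefficient
is $\tr_{M_0}(\vp_0 \xi) = \sqrt{2}$. Hence
$S_M(\vp, \tau) = \sqrt{2}\,\eta(\tau)$, where $\eta$ is the Dedekind eta
function. This has weight $1/2$, as Theorem \ref{main} requires, and it agrees
with the count of monomials in \cite{VE}.

\appendix

\section{Proof of Proposition \ref{semisimple}}

\emph{Step 1: $C_n$ has finite codimension for every $n \geq 2$.} For VOAs
this is due to Gaberdiel and Neitzke \cite{GN}, and the identity below is of
the kind they use to remove repeated modes. Since
$(L_{-1}a)_{(-n)} = n a_{(-n-1)}$, we have $C_{n+1} \subseteq C_n$. By the
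commutator formula, $a_{(-i)} C_{n+1} \subseteq C_{n+1}$ for $i \geq 0$.

Let $1 \leq k \leq n$. The Borcherds identity in $V$ expands
$(a_{(-k)}b)_{(k-2n)}w$ into terms $a_{(-i)}b_{(i-2n)}w$ with $i \geq k$, and
terms $b_{(-2n-i)}a_{(i)}w$ with $i \geq 0$. All of these lie in $C_{n+1}$,
except possibly the term of the first kind with $i = n$. Thus
\[
(a_{(-k)}b)_{(k-2n)}w \equiv \binom{n-1}{k-1} a_{(-n)} b_{(-n)} w
\pmod{C_{n+1}}.
\]
For $k = 1$ the left side lies in $C_{2n-1} \subseteq C_{n+1}$, so
$a_{(-n)} C_n \subseteq C_{n+1}$. The case $k = n$ then gives
$(C_n)_{(-n)} V \subseteq C_{n+1}$. Hence $a \otimes w \mapsto a_{(-n)}w$
induces a surjection $V/C_n \otimes V/C_n \to C_n/C_{n+1}$, and the claim
follows by induction on $n$.

\emph{Step 2: $Z$ is finite dimensional.} Fix $n \geq 2$. Suppose a subspace
of $V$ contains, for all $u$ and $v$, a vector $u_{\{f\}}v$ in which $f$ has
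leading term $z^{-n}$. Then it has finite codimension, by Step 1 and the
induction in the proof of Lemma \ref{fingen}. This criterion applies to $J$
with $f = -\kappa_\eps'$, by (\ref{J}) and (\ref{parts}).

\emph{Step 3: if $N$ is finite dimensional, then $M = L(N)$ has positive
energy.} The module $M$ is generated by $M_0$, so its degrees lie in
$\frac{1}{|G|}\Z$. Reordering modes by the commutator formula shows that for
$r > 0$ the space $M_r$ is spanned by the subspaces $w_{s-r} M_s$, with
$w \in V$ and $0 \leq s < r$. By induction on $r$ it suffices to show that
each map $V \to \Hom(M_s, M_r)$, $w \mapsto w_{s-r}$, has finite rank.

Fix an integer $n > r + s + 1$. Given $u$, choose $m \in \eps + \Z$ with
$s < m \leq s + 1$, and put $k = s - r - m$. Then $m > s$ and $k + n > s$. So
the right side of (\ref{borcherds}), with $-n$ in place of $n$, vanishes on
$M_s$. The kernel of our map therefore contains
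$u_{\{e^{mz}(e^z-1)^{-n}\}}v$, and the criterion of Step 2 applies.

\emph{Step 4: $Z$ is semisimple.} By Steps 2 and 3 and $g$-rationality, $L(Z)$
is a direct sum of irreducible positive energy modules. In an irreducible
module, a nonzero vector of degree $r$ and definite parity which is
annihilated by all positive modes generates a submodule lying in degrees
$\geq r$. Hence $r = 0$. It follows that $Z = L(Z)_0$ is contained in the
direct sum of the lowest pieces of the summands. These are irreducible
$Z$-modules by Theorem \ref{zhu}(b). So the regular module of $Z$ is
completely reducible, and $Z$ is semisimple. \qed

\begin{thebibliography}{99}

\bibitem{AEL}
Arakawa, T., van Ekeren, J., Li, H.:
\newblock Modular invariance of characters of quasi-lisse vertex algebras.
\newblock \texttt{arXiv:2605.29921}

\bibitem{AM}
Atiyah, M., Macdonald, I.:
\newblock \emph{Introduction to commutative algebra}.
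\newblock Reading: Addison-Wesley, 1969

\bibitem{DGT}
Damiolini, C., Gibney, A., Tarasca, N.:
\newblock On factorization and vector bundles of conformal blocks from vertex
algebras.
\newblock Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57}, 241-292 (2024)

\bibitem{DK}
De Sole, A., Kac, V.:
\newblock Finite vs affine $W$-algebras.
\newblock Jpn. J. Math. \textbf{1}, 137-261 (2006)

\bibitem{DLMtw}
Dong, C., Li, H., Mason, G.:
\newblock Twisted representations of vertex operator algebras.
\newblock Math. Ann. \textbf{310}, 571-600 (1998)

\bibitem{DLM}
Dong, C., Li, H., Mason, G.:
\newblock Modular-invariance of trace functions in orbifold theory and
generalized Moonshine.
\newblock Comm. Math. Phys. \textbf{214}, 1-56 (2000)

\bibitem{DZ}
Dong, C., Zhao, Z.:
\newblock Modularity in orbifold theory for vertex operator superalgebras.
\newblock Comm. Math. Phys. \textbf{260}, 227-256 (2005)

\bibitem{GN}
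Gaberdiel, M., Neitzke, A.:
\newblock Rationality, quasirationality and finite $W$-algebras.
\newblock Comm. Math. Phys. \textbf{238}, 305-331 (2003)

\bibitem{GL}
Gao, X., Liu, J.:
\newblock Trace-function frames and modularity of genus-one conformal blocks.
\newblock \texttt{arXiv:2508.01294}

\bibitem{GK}
Gibney, A., Krashen, D.:
\newblock On Zhu's algebra and the rationality of vertex operator algebras.
\newblock \texttt{arXiv:2612.49573}

\bibitem{Kac}
Kac, V.:
\newblock \emph{Vertex algebras for beginners}.
\newblock University Lecture Series Vol. \textbf{10}, Second ed., Providence:
Amer. Math. Soc., 1998

\bibitem{Kl}
Kleshchev, A.:
\newblock \emph{Linear and projective representations of symmetric groups}.
\newblock Cambridge Tracts in Math. Vol. \textbf{163}, Cambridge: Cambridge
Univ. Press, 2005

\bibitem{MTZ}
Mason, G., Tuite, M., Zuevsky, A.:
\newblock Torus $n$-point functions for $\mathbb{R}$-graded vertex operator
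superalgebras and continuous fermion orbifolds.
\newblock Comm. Math. Phys. \textbf{283}, 305-342 (2008)

\bibitem{TUY}
Tsuchiya, A., Ueno, K., Yamada, Y.:
\newblock Conformal field theory on universal family of stable curves with
gauge symmetries.
\newblock Adv. Stud. Pure Math. \textbf{19}, 459-566 (1989)

\bibitem{VE}
Van Ekeren, J.:
\newblock Modular invariance for twisted modules over a vertex operator
superalgebra.
\newblock Comm. Math. Phys. \textbf{322}, 333-371 (2013).
\texttt{arXiv:1111.0682}

\bibitem{EH}
Van Ekeren, J., Heluani, R.:
\newblock Chiral homology of elliptic curves and the Zhu algebra.
\newblock \texttt{arXiv:1804.00017}

\bibitem{Wall}
Wall, C.:
\newblock Graded Brauer groups.
\newblock J. Reine Angew. Math. \textbf{213}, 187-199 (1964)

\bibitem{Zhu}
Zhu, Y.:
\newblock Modular invariance of characters of vertex operator algebras.
\newblock J. Amer. Math. Soc. \textbf{9}, 237-302 (1996)

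\end{thebibliography}
\end{document}
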